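\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sincerity as Commitment:\\A Short Proof of the ``Anything-Goes'' Theorems for the Boston Mechanism with Coarse Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why do many students benefit from being sincere under a manipulable mechanism? Babaioff, Gonczarowski, and Romm showed that under the Boston Mechanism in large random markets, a constant fraction of students prefer being sincere and a constant fraction prefer being sophisticated. We give a short proof of this theorem, including its robustness clauses. One payoff formula and one counting formula serve both parts, and an averaging inequality replaces the classification of equilibria. The same two formulas yield their second main theorem, which compares the Boston Mechanism with Deferred Acceptance.
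\end{abstract}

\section{Introduction}

Under the Boston Mechanism (henceforth BM), a student who is turned down by her favorite school may find that her second choice has already been filled. It can therefore pay to misreport, which raises the concern that BM penalizes families who report sincerely. \citet{ps2008} confirm this concern for strict priorities: comparing Pareto-dominant equilibria, a student is weakly better off sophisticated than sincere.

\citet{bgr} (henceforth BGR) show that the picture changes when priorities are coarse and ties are broken by lottery. A student who is known to be sincere is committed to competing for her favorite school, and this can drive her rivals away. Their main theorem, on \emph{relative gains}, states that in a large random market linearly many students strictly prefer being sincere, and linearly many strictly prefer being sophisticated. Their second theorem, on \emph{absolute gains}, states that each type includes many students who prefer BM to Deferred Acceptance (henceforth DA), and many who prefer DA to BM.

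BGR reach the first theorem through two lemmas on homogeneous populations (their Lemmas~3.7 and~3.8). Each has its own probability calculation, which is then adapted to mixed populations. The advantage of sincerity is established by listing all equilibria, pure and mixed, of a five-student market (their Example~3.6). The second theorem takes two further probability calculations.

This paper proves both theorems directly. We keep the small markets of BGR and simplify the argument in two ways. First, we never solve the game between two sophisticated rivals. Whatever the two of them report, their utilities add up to less than the value $u_1$ of a first choice, so one of them gets less than $u_1/2$. By being sincere she would get exactly $u_1/2$. This observation covers all equilibria at once. Second, we arrange the three markets as the first three, four, and five rows of a single table. One payoff formula then applies to all of them, and since each is a tree, so does one count. The separate case analyses and the four probability calculations are no longer needed.

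Section~\ref{sec:model} gives the model. Section~\ref{sec:relative} contains the entire proof of the main theorem, and Section~\ref{sec:absolute} treats absolute gains. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:lists}, on which none of these proofs depends, explains why a convention that BGR use tacitly is needed for their theorem to be true.

\subsection{Additional Related Literature}

DA is due to \citet{gs1962}, and the study of school choice as a design problem to \citet{as2003}. \citet{acy2011} show that BM can improve on DA when priorities are coarse and ordinal preferences are common.

The plan of finding small isolated markets inside the random one is due to BGR, as is the interpretation of sincerity as commitment. Up to renaming, our market $M_5$ is their Example~3.6, and $M_3$ appears in the proof of their Theorem~4.2. A four-student market of the same kind as $M_4$ underlies their Lemma~3.8. Our count is the classical first-moment calculation for isolated trees \citep{er1960}. \citet{gyz2024} use a similar count over tuples of students in a multi-district model with strict priorities.

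\section{The Model}\label{sec:model}

\paragraph{Schools, Students, and Preferences}
We work in the uniform model of BGR with $k=2$. There are $n$ students and $n$ schools with one seat each. Every student independently draws a uniformly random ordered pair of distinct schools, her \emph{first choice} and her \emph{second choice}. These are her \emph{acceptable} schools, and they give her utilities $u_1>u_2>0$. Any other outcome gives her utility $0$. Students maximize expected utility.

\paragraph{The Mechanisms}
Each student submits a rank-order list (ROL). Each school independently draws a uniformly random ordering of the students, which they do not observe. In round $r$ of BM, every unassigned student applies to the $r$th school on her ROL, if there is one, and every vacant school permanently admits its highest-ordered applicant. Under DA, students also apply down their ROLs, but a school holds its best applicant only until a better one arrives.

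\paragraph{Sincerity and Sophistication}
A \emph{sincere} student lists her first choice followed by her second. A \emph{sophisticated} student chooses her ROL strategically. Preferences and types are commonly known, and an \emph{equilibrium} is a (possibly mixed) Nash equilibrium of BM among the sophisticated students. Under DA everyone reports truthfully.

ROLs contain only acceptable schools. BGR rely on this convention when they treat a school that no one else values as a guaranteed fallback. It costs no strength: Appendix~\ref{app:lists} shows that Theorem~\ref{thm:relative} is false if arbitrary schools may be listed.

\section{Relative Gains: Sincere vs.\ Sophisticated}\label{sec:relative}

The following is Theorem~3.1 of BGR. Expected sizes are taken over preferences and types.

\begin{theorem}[Each Type is Often the Better One]\label{thm:relative}
Fix $u_1>u_2>\frac23u_1>0$ and $0<p<1$, and let each student independently be sincere with probability $p$. There is $\tau>0$ such that the following hold for all sufficiently large $n$.
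\begin{enumerate}
\item One can select a set of sincere students, of expected size at least $\tau n$, each of whom is strictly better off in every equilibrium of the game in which she is sophisticated than in every equilibrium of the game in which she is sincere. This remains true however the types of the other students are changed.
\item Let an equilibrium be given for each realization of preferences and types. One can select a set of sophisticated students, of expected size at least $\tau n$, each of whom is strictly better off in every equilibrium of the game in which she is sincere than in the given equilibrium. This remains true if, in addition, any other members of the set become sincere and any sincere students become sophisticated.
\end{enumerate}
\end{theorem}

We use the assumption on utilities in the form
\begin{equation}\label{eq:order}
\frac{u_1}{3}<\frac{u_2}{2}<\frac{u_1}{2}.
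\end{equation}

\begin{example}[Three Nested Markets]
For $m\in\{3,4,5\}$, let $M_m$ consist of the first $m$ students below and the $m+1$ schools acceptable to them.
\[
\begin{array}{c|cc}
\text{student}&\text{first choice}&\text{second choice}\\\hline
z&a&b\\
x&a&d_1\\
w&b&d_2\\
y&a&c\\
v&c&d_3
\end{array}
\]
Call a student \emph{safe} if her second choice is acceptable to no one else. In $M_3$ and $M_4$ everyone but $z$ is safe. In $M_5$ everyone but $z$ and $y$ is safe, and the roles of these two are symmetric.
\end{example}

\begin{lemma}[The First Round Determines the Payoffs]\label{lem:payoff}
In every equilibrium of $M_m$, whatever the types, all safe students rank their first choices first. Given that they do so, a student who is not safe gets
\begin{itemize}
\item $u_1/L$ if she ranks $a$ first, where $L$ is the number of students who do so;
\item $u_2/2$ if she ranks her second choice first (and $0$ if her ROL is empty).
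\end{itemize}
\end{lemma}

\begin{proof}
A truthful safe student gets her first choice with positive probability and her second choice otherwise. This is worth more than $u_2$, which is the most she can get without ranking her first choice first.

For a student who is not safe, each of her two schools therefore receives a first-round application from a safe student and fills in that round. So only her own first application matters. It is one of $L$ applications at $a$, or one of two at her second choice.
\end{proof}

A \emph{copy} of $M_m$ in the random market is a set of $m$ students whose preferences are those of $M_m$ up to renaming, and whose schools are acceptable to no other student. A copy is a connected component of the graph joining students to their acceptable schools, so distinct copies are disjoint. No application enters or leaves a copy, so every equilibrium of the whole market restricts to an equilibrium of each copy. In each copy we fix a naming of the students that depends only on preferences.

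\begin{lemma}[Copies are Plentiful]\label{lem:count}
There is an absolute constant $\gamma>0$ such that for all sufficiently large $n$ and each $m\in\{3,4,5\}$, the expected number of copies of $M_m$ is at least $\gamma n$.
\end{lemma}

\begin{proof}
There are $(1+o(1))\,n^{2m+1}$ ways to assign the names in $M_m$ to $m$ distinct students and $m+1$ distinct schools. An assignment gives a copy if these students draw the prescribed pairs and all others avoid these schools. This has probability
\[
\left(\frac{1}{n(n-1)}\right)^{m}\left(\frac{(n-m-1)(n-m-2)}{n(n-1)}\right)^{n-m}=(1+o(1))\,n^{-2m}e^{-2(m+1)}.
\]
The names of the students determine those of the schools, so each copy is counted at most $m!$ times. Any positive $\gamma<e^{-12}/5!$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
For Part~1, select $z$ from every copy of $M_4$ in which she is sincere. The expected number selected is at least $p\gamma n$. By Lemma~\ref{lem:payoff}, both $x$ and $y$ apply to $a$ whatever their types. Thus $z$ gets $u_1/3$ if she is sincere and $\max\{u_1/3,u_2/2\}=u_2/2>u_1/3$ if she is sophisticated.

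For Part~2, consider the copies of $M_5$ in which both $z$ and $y$ are sophisticated. Their expected number is at least $(1-p)^2\gamma n$. By Lemma~\ref{lem:payoff}, whatever $z$ and $y$ report, neither gets more than $u_1/2$, since $x$ applies to $a$. Moreover, at least one gets strictly less: either both rank $a$ first and get $u_1/3$, or one does not and gets at most $u_2/2$. Their utilities thus sum to less than $u_1$ for every pair of reports, and hence also in the given equilibrium.

From each such copy, select one of the two whose equilibrium utility is below $u_1/2$; by symmetry, call her $z$. If $z$ becomes sincere, then $y$ faces both $x$ and $z$ at $a$. By~\eqref{eq:order}, $y$ then ranks $c$ first in every equilibrium, and $z$ gets $u_1/2$, a strict gain. This requires only that $y$ remain sophisticated. She does so under all the changes allowed in Part~2, because she was not selected.

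Both parts hold with $\tau=\gamma\cdot\min\{p,(1-p)^2\}$.
\end{proof}

\begin{remark}
The proof uses the lottery only through the fact that each of $L$ first-round applicants wins with probability $1/L$. It therefore also applies when all schools share one random ordering.
\end{remark}

\begin{remark}
The two utilities need not be close. Suppose only that $u_1>u_2>0$ and that $2u_1/u_2$ is not an integer, and let $\ell=\lfloor 2u_1/u_2\rfloor\ge2$. Then $u_1/(\ell+1)<u_2/2<u_1/\ell$. Replace $x$ by $\ell-1$ safe students whose first choice is $a$. The markets are still connected and have one more school than students, so Lemma~\ref{lem:count} holds with $\gamma$ depending on $\ell$. The proof of Theorem~\ref{thm:relative} then goes through with $u_1/(\ell+1)$ and $u_1/\ell$ in place of $u_1/3$ and $u_1/2$, and with the sum of the two utilities below $2u_1/\ell$.
\end{remark}

\section{Absolute Gains: Boston Mechanism vs.\ Deferred Acceptance}\label{sec:absolute}

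The same two lemmas give Theorem~4.2 of BGR. Here types are fixed and expectations are over preferences.

\begin{theorem}[Each Mechanism is Often the Better One]\label{thm:absolute}
There is $\tau>0$ such that for all sufficiently large $n$, all $u_1>u_2>0$, and every fixed assignment of types, one can select two sets of students, each containing in expectation at least a $\tau$ fraction of the students of each type, such that:
\begin{enumerate}
\item Members of the first set are strictly better off under DA than in every equilibrium of BM.
\item Members of the second set are strictly better off in every equilibrium of BM than under DA.
\end{enumerate}
Both comparisons survive arbitrary changes of types.
\end{theorem}

\begin{proof}
Let the first set consist of the students $z$, and the second of the students $w$, in all copies of $M_3$. These roles are determined by preferences. By Lemma~\ref{lem:count} and the symmetry among students, each student belongs to each set with probability at least $\tau=\gamma$.

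Under BM, Lemma~\ref{lem:payoff} and $u_1/2>u_2/2$ show that all three students rank their first choices first, whatever their types. So $z$ gets $a$ with probability $1/2$ and nothing otherwise, while $w$ gets $b$ for sure. Under DA, $z$ still gets $a$ with probability $1/2$, but with positive probability she loses $a$ and then displaces $w$ from $b$. Hence $z$ strictly prefers DA and $w$ strictly prefers BM.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both sides of the comparison between sincerity and sophistication come from one choice: a student leaves her favorite school if two rivals are sure to apply there, and stays if only one does. Sincerity hurts a student who ought to leave. It helps a student who, by staying, supplies the second rival that makes someone else leave. To find a student whom it helps, one need not know which equilibrium is played, since two rivals can never both do as well as a committed student would.

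\appendix

\section{Why Lists are Restricted to Acceptable Schools}\label{app:lists}

A rejected student whose other acceptable school is already full loses nothing by applying to a worthless school. Such applications can take away the fallback of a safe student. We show that allowing them invalidates the last sentence of Part~1 of Theorem~\ref{thm:relative}, and not merely its proof.

\begin{proposition}[Unrestricted Lists Destroy Robustness]
Let $u_1>u_2>\frac23u_1>0$, and allow sophisticated students to list arbitrary schools. For each student $i$, with probability $1-o(1)$ there are types for the other students and an equilibrium in which $i$ is sincere and gets her first choice for sure. Consequently, any set as in Part~1 of Theorem~\ref{thm:relative} has expected size $o(n)$.
\end{proposition}

\begin{proof}
Let $s$ be the first choice of $i$. Let $R$ be the smallest set of schools that contains $s$ and contains the second choice of every student other than $i$ whose first choice is in $R$. Let $F$ be the set of these students, and write $t_j$ for the second choice of $j\in F$.

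Explore $R$ one school at a time. Any bounded number of steps converges in distribution to the corresponding steps of a branching process with Poisson$(1)$ offspring, which dies out almost surely. So for every $\varepsilon>0$ there is $K$ such that for large $n$, with probability at least $1-\varepsilon$, we have $|F|\le K$ and the schools $t_j$ are distinct and different from $s$.

A function of $n$ independent variables that changes by at most $C$ when one variable changes has variance at most $C^2n$ \citep{es1981}. This applies to the number of copies of $M_3$, with $C=3$. By Lemma~\ref{lem:count} and Chebyshev's inequality, with probability $1-o(1)$ there are at least $3K$ copies outside the connected component that contains $F\cup\{i\}$.

Suppose that both events occur. Give each $j\in F$ three of these copies, and call their students $z$ her \emph{blockers}. Make the members of $F$ and the blockers sophisticated, and everyone else sincere. Let each $j\in F$ list only $t_j$, and let each of her blockers list her own first choice followed by $t_j$. Every school in $R$ then has exactly one first-round applicant, so $i$ gets $u_1$ and each $j\in F$ gets $u_2$.

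This is an equilibrium. Both acceptable schools of a blocker fill in the first round, so she gets $u_1/2$ from any ROL headed by her first choice and at most $u_2/2$ from any other. A student $j\in F$ can get more than $u_2$ only by ranking her first choice first, and she then wins it with probability $1/2$. If she loses, a number $B\sim\mathrm{Bin}(3,1/2)$ of her blockers apply to $t_j$ in the second round, so she obtains $t_j$ with probability at most $\mathbb{E}[1/(1+B)]=15/32<1/2$. The deviation is therefore worth at most $u_1/2+u_2/4<u_2$.

Finally, no outcome gives $i$ more than $u_1$, so for these types she cannot strictly gain by becoming sophisticated. As $\varepsilon$ was arbitrary, the proposition follows.
\end{proof}

\end{document}
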